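\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title{On subadjunction for arbitrary subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ex}{ex}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove a numerical subadjunction theorem for subvarieties of any codimension
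that need not be log canonical centers. The error is bounded in terms of the
dimension and the degree with respect to an arbitrary ample line bundle. Its
leading term is optimal, and in codimension two on a smooth variety we obtain
the sharp bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Subadjunction compares the canonical divisor of a log canonical center with the
log canonical divisor of the ambient pair. Our main theorem makes a numerical
comparison for subvarieties that are not assumed to be log canonical centers.

\begin{thm}[Subadjunction inequality]\label{main}
Let $(X,\Delta)$ be a projective pair and let $L$ be an ample Cartier divisor
on $X$. Let $Z\subset X$ be a subvariety of dimension $e\geq2$ and codimension
$c$, with normalization $Z^\nu$, and put $d=L^e\cdot Z$. If $(X,\Delta)$ is log
canonical at the generic point of $Z$, then
$$
K_{Z^\nu}\cdot L^{e-1}\leq (K_X+\Delta)\cdot L^{e-1}\cdot Z
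+d^2+4^e\binom c2 d .
$$
\end{thm}

The error term does not involve $X$ or $\Delta$. Suppose that $X$ and $Z$ are
smooth and $\Delta=0$. Then the theorem bounds $c_1(N_{Z/X})\cdot L^{e-1}$ from
above, with no assumption on the normal bundle. For $c=1$ this is the Hodge
index inequality, so Theorem \ref{main} extends that inequality to every
codimension.

A smooth hypersurface of degree $d$ in a linear subspace
$\mathbb P^{e+1}\subset\mathbb P^{e+c}$ has
$c_1(N)\cdot L^{e-1}=d^2+(c-1)d$. Hence the term $d^2$ is optimal, and a term
linear in $d$ is necessary when $c\geq2$. In codimension two this example is
extremal.

\begin{thm}[Codimension two]\label{two}
In Theorem \ref{main}, assume that $X$ is smooth, $\Delta=0$, and $c=2$. Then
$$
K_{Z^\nu}\cdot L^{e-1}\leq K_X\cdot L^{e-1}\cdot Z+d(d+1).
$$
\end{thm}

For minimal log canonical centers, subadjunction is due to Kawamata \cite{Ka}
with an arbitrarily small ample error, and to Fujino and Gongyo
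\cite[Theorem 1.2]{FG} with no error. For general log canonical centers see
\cite{FH} and \cite{BFMT}. Any subvariety as in Theorem \ref{main} becomes a
log canonical center after adding to $\Delta$ a divisor equivalent to some
$mL$. However, $m$ cannot be bounded in terms of $d$ and $\dim X$, because the
normal bundle may be very negative.

If $X$ is smooth and $L$ is very ample, the bound $d^2+(c-1)d$ follows from
Castelnuovo's bound and the nefness of $K_X+(\dim X+1)L$. If $L$ is only ample,
then $K_{Z^\nu}\cdot L^{e-1}$ itself is not bounded in terms of $d$. Nor can
one simply pass to curve sections. Cutting by members of $|aL|$ multiplies all
intersection numbers by $a^{e-1}$, so a quadratic bound for curves would give
only $a^{e-1}d^2$. The closest earlier results known to us are the Castelnuovo
type bounds for curves on abelian varieties \cite{D} and on threefolds
\cite{LiuZ}, \cite{DRS}. The bounds on threefolds concern the arithmetic genus
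and depend on a projective embedding.

We do not try to bound $m$. We cut down log canonical centers until we reach
$Z$, following Angehrn and Siu \cite{AS}. At each step we use a divisor of large
weighted order at many points of $Z$. The larger $m$ is, the more singular the
resulting boundary on $Z^\nu$ becomes, and the degree of this boundary cancels
the contribution of $mL$.

Theorem \ref{main} is an inequality of degrees, not a formula for divisors. We
have not determined the best coefficient of $d$ for $c\geq3$, and we do not
address the effective form of the b-semiampleness conjecture.

The paper is organized as follows. Section \ref{sec2} proves a form of
Kawamata's subadjunction that keeps track of multiplier ideals. Section
\ref{sec3} constructs the weighted orders from the upper bound for normalized
volumes. Section \ref{sec4} combines them into a general inequality (Theorem
\ref{general}), which also accounts for the conductor of $Z$. Sections
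\ref{sec5} and \ref{sec6} prove Theorems \ref{main} and \ref{two}. Section
\ref{sec7} gives an application to birational boundedness.

\begin{notation}
A \emph{pair} $(X,\Delta)$ consists of a normal variety $X$ and an effective
$\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier. We write
$A_{X,\Delta}$ for the log discrepancy and use the terms \emph{lc} and
\emph{klt} as in \cite{KM}.

The sections of the multiplier ideal $\cJ(X,\Delta)$ over an open set $U$ are
the functions $\phi$ with $\ord_F\phi+A_{X,\Delta}(F)>0$ for every prime
divisor $F$ over $U$. It suffices to test this on a log resolution. The same
inequality then holds for every nontrivial quasi-monomial valuation centered on
$U$.

Subvarieties are closed, irreducible, and reduced. Pull-backs are often omitted
in intersection numbers. In the situation of Theorem \ref{main}, $\eta$ denotes
the generic point of $Z$, and
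$$
\ex(Z)=K_{Z^\nu}\cdot L^{e-1}-(K_X+\Delta)\cdot L^{e-1}\cdot Z .
$$
\end{notation}

The ground field is $\mathbb C$.

\section{Main lemma}\label{sec2}

Let $(W,\Delta_W)$ and $(X,\Delta)$ be pairs and let $\nu:W\to X$ be a finite
morphism, not necessarily surjective. We write
$(W,\Delta_W)\preceq(X,\Delta)$ if
$$
\nu_*\cJ(W,\Delta_W+\nu^*T)\subset
\operatorname{Im}\bigl(\cJ(X,\Delta+T)\to\nu_*\cO_W\bigr)
$$
holds over $U$ whenever $U\subset X$ is open and $T$ is an effective
$\Q$-Cartier divisor on $U$ whose support does not contain $\nu(W)\cap U$. This
relation is transitive, and it persists if we decrease $\Delta$ by an effective
$\Q$-Cartier divisor.

Parts (1) and (2) below are Kawamata's subadjunction in a standard form. Part
(3) is a restriction theorem in the spirit of Ein and Popa \cite{EP}.

\begin{lem}[Main Lemma]\label{sub}
Let $(X,\Delta)$ be a projective pair that is klt at the generic point $\eta$
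of a positive-dimensional subvariety. Let $L$ be ample, and let $G\sim_\Q L$ be
effective with $\eta\in\Supp G$. Fix a rational number $0<\theta<1$. Then there
are a subvariety $W_0\subsetneq X$ that contains $\eta$ and is normal there, a
pair $(W,\Delta_W)$ on its normalization $\nu:W\to X$, and a rational number
$m>0$ such that
\begin{enumerate}
\item $K_W+\Delta_W\sim_\Q\nu^*(K_X+\Delta+mL)$,
\item $(W,\Delta_W)$ is klt at $\eta$, and
\item $(W,\Delta_W)\preceq(X,\Delta+\theta mG)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: tie breaking.}
Take a log resolution $f:Y\to X$ of $(X,\Delta+G)$ and an effective
$\Q$-divisor $F$ such that $f^*L-F$ is ample and all the divisors involved have
simple normal crossings. After perturbing $F$, the ratios $\ord_QF/\ord_QG$ are
distinct as $Q$ runs over the components of $f^*G$. Let $A\sim_\Q f^*L-F$ be
general with small coefficients, and put $G_1=f_*(A+F)\sim_\Q L$.

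For a small rational $\eps>0$, let $m_\eps$ be the lc threshold at $\eta$ of
$G$ with respect to $(X,\Delta+\eps G_1)$. It is computed by exactly one prime
divisor $E\subset Y$, and it has a positive limit as $\eps\to0$. Put
$m=m_\eps+2\eps$, with $\eps$ so small that $\theta m<m_\eps$. Write
$$
D=\Delta+m_\eps G+\eps G_1,\qquad K_Y+E+\Gamma=f^*(K_X+D),
$$
and put $\Gamma_E=\Gamma|_E$ and $W_0=f(E)$. Over a neighborhood of $\eta$, all
coefficients of $\Gamma$ are less than one.

\emph{Step 2: the canonical bundle formula.}
Relative Kawamata--Viehweg vanishing gives
$R^1f_*\cO_Y(-E-\lfloor\Gamma\rfloor)=0$. Hence
\begin{equation}\label{surj}
\cO_X\supset f_*\cO_Y(-\lfloor\Gamma\rfloor)\longrightarrow
f_*\cO_E(-\lfloor\Gamma_E\rfloor)
\end{equation}
is surjective. Near $\eta$ the divisor $-\lfloor\Gamma_E\rfloor$ is effective,
so there
$$
\cO_{W_0}=f_*\cO_E=f_*\cO_E(-\lfloor\Gamma_E\rfloor).
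$$
Thus $W_0$ is normal at $\eta$, and the induced morphism
$g:(E,\Gamma_E)\to W$ is a klt-trivial fibration.

For a prime divisor $P$ over $W$, put
$$
t_P=\inf_Q\frac{A_{E,\Gamma_E}(Q)}{\ord_Q(g^*P)},
$$
where $Q$ runs over the prime divisors over $E$ that dominate $P$. By
\cite[Theorem 0.2]{A}, there are a resolution $\sigma:W'\to W$, a $\Q$-divisor
$B'$ with simple normal crossing support, and a nef $\Q$-divisor $M'$ such that
$$
\sigma^*\nu^*(K_X+D)\sim_\Q K_{W'}+B'+M',\qquad
A_{W',B'}(P)=t_P\ \text{ for all }P.
$$
The coefficients of $B'$ are less than one over a neighborhood of $\eta$.

We check that $\sigma_*B'\geq0$. Otherwise $t_P>1$ for a prime divisor
$P\subset W$. Localize $X$ at the generic point of $\nu(P)$, so that $W$
becomes a semilocal Dedekind scheme. Take a rational function on $W$ with a
simple pole along $P$ and zeros of high order at the other closed points. It is
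a section of $\cO_E(-\lfloor\Gamma_E\rfloor)$, so it is regular by
\eqref{surj}. This is a contradiction.

The divisor $M'+\eps\sigma^*\nu^*L$ is nef and big. It is therefore
$\Q$-linearly equivalent to some $N\geq0$ such that $(W',B'+N)$ is sub-klt over
a neighborhood of $\eta$. Put $\Delta_W=\sigma_*(B'+N)$. Then (1) and (2) hold,
and
\begin{equation}\label{disc}
A_{W,\Delta_W}(P)\leq t_P\qquad\text{for every }P.
\end{equation}

\emph{Step 3: extension.}
Let $U$ be affine, let $T$ be as in the definition of $\preceq$, and let $\psi$
be a section of $\cJ(W,\Delta_W+\nu^*T)$ over $\nu^{-1}(U)$. Over $U$, replace
$f$ by a higher log resolution that also resolves $T$. Every prime divisor
$Q\subset E$ over $U$ satisfies
$$
\ord_Q\psi-\ord_Q(g^*\nu^*T)+A_{E,\Gamma_E}(Q)>0 .
$$
This is clear if $Q$ dominates $W$. Otherwise $Q$ dominates a prime divisor
over $W$, and the inequality follows from \eqref{disc}.

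Hence $\psi$ is a section of $\cO_E(-\lfloor(\Gamma+f^*T)|_E\rfloor)$. The
surjection \eqref{surj} also holds with $\Gamma+f^*T$ in place of $\Gamma$, so
$\psi$ lifts to a regular function $\phi$ on $U$ with
$\operatorname{div}_Y\phi\geq\lfloor\Gamma+f^*T\rfloor$. We have
$\Delta+\theta mG\leq D$, and $E$ has positive log discrepancy with respect to
$\Delta+\theta mG+T$. Therefore $\phi\in\cJ(X,\Delta+\theta mG+T)$.
\end{proof}

We also use the classical restriction theorem (see \cite[Section 9.5.A]{La}).
If $S$ is a smooth divisor on a smooth variety $V$, if $B\geq0$ does not
contain $S$, and if $0\leq\beta<1$, then
\begin{equation}\label{restr}
\cJ(S,B|_S)\subset\cJ(V,\beta S+B)\cdot\cO_S .
\end{equation}

\section{Weighted orders along a subvariety}\label{sec3}

We need the following fact. It combines Y.~Liu's formula for the normalized
volume with the upper bound of Liu and Xu. Both are stated for pairs in
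\cite[Section 2.2]{LLX}.

\begin{thm}\label{nvol}
For a closed point $x$ of a $c$-dimensional klt pair $(X,\Delta)$,
$$
\inf_\fa\ \lct(X,\Delta;\fa)^c\mult(\fa)\leq c^c,
$$
where $\fa$ runs over the $\mathfrak m_x$-primary ideals.
\end{thm}

\begin{lem}\label{val}
Let $(X,\Delta)$ be a pair that is klt at the generic point of a subvariety $Z$
of dimension $e$ and codimension $c\geq1$. Let $\eps>0$. Then there is a smooth
dense open set $U\subset Z$ with the following property. For every $p\in U$ and
every real $b>0$, there are a real valuation $w$ centered at $p$ and functions
$t_1,\dots,t_e\in\cO_{X,p}$, restricting to local coordinates of $Z$ at $p$,
such that
\begin{enumerate}
\item $w(t_i)=1$ for all $i$,
\item for every effective $\Q$-Cartier divisor $\Theta$ near $p$, every
$\phi\in\cJ(X,\Delta+\Theta)_p$ satisfies $\ord_p(\phi|_Z)>w(\Theta)-e-b$, and
\item $\displaystyle\limsup_{\lambda\to\infty}
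\frac{\dim\cO_{X,p}/\{w\geq\lambda\}}{\lambda^{e+c}/(e+c)!}
\leq\Bigl(\frac{c+\eps}{b}\Bigr)^c$.
\end{enumerate}
\end{lem}

\begin{proof}
Shrink $X$ so that it is affine and klt and has a morphism $t:X\to\mathbb A^e$
whose restriction to $Z$ is \'etale. The geometric generic fiber of $t$ is klt
of dimension $c$, over a field abstractly isomorphic to $\mathbb C$. Choose a
point $x$ of this fiber that lies on $Z$. By Theorem \ref{nvol}, there is an
$\mathfrak m_x$-primary ideal $\fa$ whose lc threshold $\tau$ satisfies
$\tau^c\mult(\fa)<(c+\eps)^c$. Choose a log resolution and a prime divisor $S$
on it that computes $\tau$.

Spread these data out over an \'etale morphism $B\to\mathbb A^e$. Then
$X_B=X\times_{\mathbb A^e}B$ is \'etale over $X$, and $x$ becomes a section
$Z_B\subset X_B$ that is \'etale over $Z$. After shrinking $B$, the resolution
is log smooth over $B$ and $S$ maps onto $Z_B$. By generic freeness for
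$\bigoplus_k\fa^k/\fa^{k+1}$, we may also assume that each $\fa^k/\fa^{k+1}$ is
a finite locally free $\cO_B$-module. Its rank $r_k$ is asymptotic to
$\mult(\fa)k^{c-1}/(c-1)!$.

Let $U$ be the image of $Z_B$. Take $p\in U$ and $p'\in Z_B$ over $p$, and
translate the $t_i$ so that they vanish at $p$. Let $s$ be a local equation of
$S$. At a generic point of the fiber of $S$ over $p'$, let $w$ be the monomial
valuation with
$$
w(t_i)=1,\qquad w(s)=b/A(S).
$$
Its log discrepancy is $e+b$, and $w(\fa)\geq b/\tau$. We restrict $w$ to the
function field of $X$.

For $\phi\in\cO_{X,p}$, the function $\phi|_S$ is the pull-back of $\phi|_Z$.
Hence $w(\phi)\leq\ord_p(\phi|_Z)$. Since multiplier ideals commute with
\'etale pull-back, (2) follows.

For (3), note that $\cO_{X,p}/\{w\geq\lambda\}$ injects into
$\cO_{X_B,p'}/\{w\geq\lambda\}$. Filter the latter by the powers of $\fa$. Its
$k$-th graded piece is a quotient of $\fa^k/\fa^{k+1}$ that is killed by
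$(t_1,\dots,t_e)^{\lceil\lambda-kb/\tau\rceil}$. The total length is thus at
most
$$
\sum_{0\leq k<\lambda\tau/b}r_k\binom{\lceil\lambda-kb/\tau\rceil+e-1}{e}
\ \sim\ \mult(\fa)\Bigl(\frac\tau b\Bigr)^c\frac{\lambda^{e+c}}{(e+c)!}.
\qedhere
$$
\end{proof}

\begin{lem}\label{mult}
In Lemma \ref{val}, let $\Theta$ be an effective $\Q$-Cartier divisor on $X$,
and let $B$ be an effective $\Q$-divisor on $Z$ near $p$. Assume that
$$
\cJ(Z,B+T|_Z)_p\subset\cJ(X,\Delta+\Theta+T)\cdot\cO_{Z,p}
$$
for every effective $\Q$-Cartier divisor $T$ near $p$ that does not contain
$Z$. Then $\mult_pB\geq w(\Theta)-b$.
\end{lem}

\begin{proof}
Put $\mu=\mult_pB$. After a general linear change of the $t_i$, the smooth
curve $\{t_2=\dots=t_e=0\}\subset Z$ meets $B$ at $p$ with multiplicity $\mu$.
Fix a small rational $\delta>0$, and choose a rational $s\geq0$ with
$\lfloor\mu+s\rfloor=\mu+s-1+\delta$. Put
$$
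T=s\operatorname{div}(t_1)+(1-\delta)\sum_{i\geq2}\operatorname{div}(t_i).
$$
By repeated use of \eqref{restr}, the ideal $\cJ(Z,B+T|_Z)_p$ contains a
function of order at most $\lfloor\mu+s\rfloor$. The assumption and Lemma
\ref{val} (2) give
$$
\mu+s-1+\delta>w(\Theta)+s+(e-1)(1-\delta)-e-b .
$$
Thus $\mu>w(\Theta)-b-e\delta$, and we let $\delta\to0$.
\end{proof}

\section{Subadjunction with prescribed multiplicities}\label{sec4}

\begin{lem}\label{points}
Let $H$ be an ample $\mathbb R$-divisor on a normal projective variety $Y$ of
dimension $e\geq2$. Let $U\subset Y$ be a smooth dense open set, and let
$0<h<H^e$. Then there are an arbitrarily small $\alpha>0$ and a finite set
$S\subset U$ such that $|S|\alpha^e=h$ and $H-\alpha\sum_{p\in S}E_p$ is ample
on the blow-up of $S$.
\end{lem}

\begin{proof}
Take an ample $\Q$-divisor $H_0$ with $H-H_0$ ample and $H_0^e>h$. For $a$
large and divisible, $e$ general members of $|aH_0|$ meet transversally in a
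set $S\subset U$ of $a^eH_0^e$ points. The divisor $aH_0-\sum E_p$ is free, so
$H-\alpha\sum E_p$ is ample for $0<\alpha<1/a$. Take $\alpha=(h/|S|)^{1/e}$.
\end{proof}

\begin{say}[Construction]\label{con}
Let $(X,\Delta)$ be a projective pair that is klt at the generic point $\eta$
of a subvariety $Z$ of dimension $e\geq2$ and codimension $c$. Let $L$ be an
ample Cartier divisor on $X$. Let $Y\to Z^\nu$ be a birational morphism from a
normal projective variety, and let $H$ be an ample $\mathbb R$-divisor on $Y$.
Put $\ell=L\cdot H^{e-1}$. Fix $0<\eps<1$ and positive numbers
$h_1,\dots,h_c$ with $\sum h_j<H^e$. Let $Z^\circ\subset Z$ be a smooth dense
open set over which $Y\to Z$ is an isomorphism.

We construct pairs $(V_i,\Delta_i)$ and finite morphisms
$$
Z^\nu=V_k\to\dots\to V_1\to V_0=X,\qquad\Delta_0=\Delta .
$$
Each $V_i$ will be the normalization of a subvariety of $X$ that contains $Z$
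and is normal at $\eta$, and each $(V_i,\Delta_i)$ will be klt at $\eta$. We
regard $Z^\circ$ as a subset of every $V_i$ and of $Y$.

Suppose that $(V_i,\Delta_i)$ has been constructed and that
$j=\dim V_i-e\geq1$. Take the open set $U$ that Lemma \ref{val} gives for this
pair. Apply Lemma \ref{points} on the blow-up of $Y$ at the points chosen in
earlier steps. We obtain a set $S_i\subset U\cap Z^\circ$ of new points and an
arbitrarily small $\alpha_i>0$ such that $|S_i|\alpha_i^e=h_j$ and
$$
H-\sum_{i'\leq i}\alpha_{i'}\sum_{p\in S_{i'}}E_p
$$
is ample. This is possible because each step lowers the top self-intersection
by $h_j$ and no value of $j$ occurs twice. Put
\begin{equation}\label{rho}
\lambda_i=\frac{\ell\alpha_i}{(1-\eps)h_j},\qquad
\rho_i=(j+2\eps)
\Bigl(\frac{\ell^e}{(1-\eps)^e\,h_j^{e-1}\,(L^{e+j}\cdot V_i)}\Bigr)^{1/j}.
\end{equation}
For $p\in S_i$, let $w_p$ be the valuation of Lemma \ref{val} with
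$b=\rho_i\lambda_i$. Our choices give
$$
|S_i|\,\lambda_i^{e+j}\Bigl(\frac{j+\eps}{\rho_i\lambda_i}\Bigr)^j
<L^{e+j}\cdot V_i .
$$
By Lemma \ref{val} (3) and a count of sections, there is an effective
$G_i\sim_\Q L$ on $V_i$ with $w_p(G_i)>\lambda_i$ for all $p\in S_i$. After a
small perturbation, $\eta\in\Supp G_i$.

Apply Lemma \ref{sub} with $\theta$ close to one. We obtain
$(V_{i+1},\Delta_{i+1})$, a number $m_i>0$, and a divisor
$\Theta_i=\theta m_iG_i$ such that
$$
K_{V_{i+1}}+\Delta_{i+1}\sim_\Q(K_{V_i}+\Delta_i+m_iL)|_{V_{i+1}}
$$
and $w_p(\Theta_i)\geq m_i\lambda_i$ for all $p\in S_i$. The dimension drops at
each step, so the process ends with $V_k=Z^\nu$. By transitivity,
\begin{equation}\label{chain}
(V_{i'},\Delta_{i'})\preceq(V_i,\Delta_i+\Theta_i)\qquad\text{for }i'>i .
\end{equation}
Lemma \ref{mult} now gives
\begin{equation}\label{mk}
\mult_p\Delta_k\geq\lambda_i(m_i-\rho_i)\qquad\text{for }p\in S_i .
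\end{equation}
\end{say}

The next lemma is what cancels the uncontrolled numbers $m_i$.

\begin{lem}\label{count}
In \ref{con}, let $B$ be an effective Weil $\Q$-divisor on $Y$, and let
$k'\leq k$. Assume that, for each $i<k'$, we have
$\mult_pB\geq\lambda_i(m_i-\rho_i)$ for at least $(1-\eps)|S_i|$ points
$p\in S_i$. Then
$$
B\cdot H^{e-1}\geq\ell\sum_{i<k'}(m_i-\rho_i).
$$
\end{lem}

\begin{proof}
The strict transform of any effective divisor $B$ has nonnegative degree with
respect to the ample divisor $H-\sum_i\alpha_i\sum_{p\in S_i}E_p$. Hence
\begin{equation}\label{deg}
B\cdot H^{e-1}\geq\sum_i\alpha_i^{e-1}\sum_{p\in S_i}\mult_pB .
\end{equation}
Multiplicities are nonnegative and
$(1-\eps)|S_i|\alpha_i^{e-1}\lambda_i=\ell$, so the claim follows.
\end{proof}

\begin{thm}\label{general}
Let $(X,\Delta)$, $Z$, and $L$ be as in \ref{con}, and let $\mathfrak C$ be the
conductor divisor on $Z^\nu$. Let $\sigma_j$ be the least $L$-degree of an
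$(e+j)$-dimensional subvariety of $X$ containing $Z$. Let $\pi:Y\to Z^\nu$ be a
birational morphism from a normal projective variety, and let $D$ be a
$\pi$-nef $\Q$-Cartier divisor with $\pi_*D\leq K_{Z^\nu}+\mathfrak C$. For a
nef and big $\mathbb R$-divisor $H$ on $Y$, put
$$
\ell=L\cdot H^{e-1},\qquad \delta=\ell^e/(H^e)^{e-1}.
$$
Then, for all positive $\theta_1,\dots,\theta_c$ with $\sum\theta_j\leq1$,
$$
\bigl(D-(K_X+\Delta)\bigr)\cdot H^{e-1}\leq
\ell\sum_{j=1}^cj\Bigl(\frac{\delta}{\sigma_j\theta_j^{e-1}}\Bigr)^{1/j}.
$$
\end{thm}

\begin{proof}
By continuity we may assume that $H$ is ample and $\sum\theta_j<1$. Carry out
\ref{con} with $h_j=\theta_jH^e$.

Since $(Z^\nu,\Delta_k)\preceq(X,\Delta)$, the ideal $\cJ(Z^\nu,\Delta_k)$ of
$\cO_{Z^\nu}$ lies in $\cO_Z$. It therefore lies in the conductor ideal, and
$\Delta_k\geq\mathfrak C$. By the negativity lemma,
$$
B=\pi^*(K_{Z^\nu}+\Delta_k)-D
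$$
is effective. Over $Z^\circ$ we have $B\geq\Delta_k$. By \eqref{mk} and Lemma
\ref{count},
$$
(K_X+\Delta-D)\cdot H^{e-1}+\ell\sum m_i=B\cdot H^{e-1}
\geq\ell\sum(m_i-\rho_i).
$$
The $m_i$ cancel. Substitute \eqref{rho} and let $\eps\to0$.
\end{proof}

\begin{cor}\label{cond}
In Theorem \ref{main}, assume that $(X,\Delta)$ is klt at $\eta$. Then
$$
\ex(Z)+\mathfrak C\cdot L^{e-1}\leq2^{e-1}\sum_{j=1}^cj\,d^{1+1/j}.
$$
In particular, the right-hand side bounds $c_1(N_{Z/X})\cdot L^{e-1}$ for every
local complete intersection subvariety $Z$ of a smooth variety $X$.
\end{cor}

\begin{proof}
Let $\pi:Y\to Z^\nu$ be the normalized blow-up of the fractional ideal
$\cO(K_{Z^\nu}+\mathfrak C)$, and let $\cO_Y(D)$ be the invertible sheaf that
it generates. Apply Theorem \ref{general} with $H=L$ and $\theta_j=2^{-j}$. If
$Z$ is Gorenstein, then $\omega_Z$ pulls back to
$\cO(K_{Z^\nu}+\mathfrak C)$, which gives the last claim.
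\end{proof}

\section{The subadjunction inequality}\label{sec5}

To obtain the optimal leading term, we treat the last step of \ref{con} by
ordinary adjunction. We use the notation of Theorem \ref{main}. In the two
lemmas below, $c\geq1$ and $(X,\Delta)$ is klt at $\eta$.

\begin{say}[Subvarieties containing $Z$ as a divisor]\label{div}
Let $V\subset X$ be a subvariety of dimension $e+1$ that contains $Z$ and is
smooth at $\eta$. Take a resolution of $V$ that is an isomorphism over the
smooth locus, and let $V'\to V^\nu$ be a minimal model of it over $V^\nu$
\cite{BCHM}. Then $V'$ is $\Q$-factorial and terminal, $K_{V'}$ is nef over
$V^\nu$, and $V'\to V$ is an isomorphism over the smooth locus. Let
$Z'\subset V'$ be the strict transform of $Z$, and put
$$
\gamma=Z'\cdot L^{e-1},\qquad \mu=Z'\cdot\gamma .
$$
We have $L\cdot\gamma=d$. The Hodge index inequality and the effectivity of the
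different give
\begin{equation}\label{adj}
\mu\leq d^2,\qquad K_{Z^\nu}\cdot L^{e-1}\leq K_{V'}\cdot\gamma+\mu .
\end{equation}
\end{say}

\begin{lem}\label{dich}
Let $\theta_2,\dots,\theta_c>0$ satisfy $\sum\theta_j\leq1$, and let
$$
\Sigma>\sum_{j=2}^cj\,d\,\bigl(d/\theta_j^{e-1}\bigr)^{1/j}.
$$
Then either $\ex(Z)\leq\Sigma$, or there are $V$ and $V'$ as in \ref{div} with
$\ex(Z)\leq\Sigma+\mu$.
\end{lem}

\begin{proof}
Decrease the $\theta_j$ slightly, and choose $\theta_1>0$ with
$\sum_{j\geq1}\theta_j<1$. We use \ref{con} with $Y=Z^\nu$, $H=L$, and
$h_j=\theta_jd$. By \eqref{rho}, we can fix $\eps$ small and $R$ large so that
\begin{equation}\label{budget}
d\,{\sum}'\rho_i\leq\Sigma
\end{equation}
for every outcome of the construction. Here the prime means that we omit the
last step if $\dim V_{k-1}=e+1$ and $L^{e+1}\cdot V_{k-1}\leq R$.

There is an integer $N$ with the following property. If $V$ is as in \ref{div}
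and has $L$-degree at most $R$, then some nonzero section of $NL$ on $Z$
vanishes on $Z\cap\Sing V$. To see this, embed $X$ by a fixed multiple of $L$
and project $V$ generically onto a hypersurface. This hypersurface has bounded
degree and is smooth at the image of $\eta$, so a partial derivative of its
equation gives the section. We run \ref{con} with all
$\alpha_i\leq\eps\min_jh_j/(Nd)$.

Suppose first that no step is omitted in \eqref{budget}. Lemma \ref{count} for
$B=\Delta_k$ gives
$$
-\ex(Z)+d\sum m_i\geq d\sum(m_i-\rho_i),
$$
so $\ex(Z)\leq\Sigma$.

Otherwise, let $V$ be the image of $V_{k-1}$ in $X$. By \eqref{deg}, the number
of points of $S_i$ in $\Sing V$ is at most
$Nd/\alpha_i^{e-1}\leq\eps|S_i|$. Write the pull-back of
$K_{V_{k-1}}+\Delta_{k-1}$ to $V'$ as
$$
K_{V'}+\beta Z'+B',\qquad Z'\not\subset\Supp B' .
$$
Then $0\leq\beta<1$, and $B'\geq0$ by the negativity lemma. Let $B$ be the
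push-forward to $Z^\nu$ of the restriction of $B'$ to the normalization of
$Z'$. Thus $B\cdot L^{e-1}=B'\cdot\gamma$.

Let $i<k-1$, and let $p\in S_i$ be a smooth point of $V$. Near $p$ we have
$V'=V_{k-1}=V$, and $Z$ is a smooth divisor on $V$. By \eqref{restr} and
\eqref{chain} with $i'=k-1$, Lemma \ref{mult} applies to $B$ and $\Theta_i$.
Hence $\mult_pB\geq\lambda_i(m_i-\rho_i)$. Lemma \ref{count} gives
$B'\cdot\gamma\geq d\sum_{i<k-1}(m_i-\rho_i)$. By \eqref{adj},
$$
\ex(Z)\leq d\sum_{i<k-1}m_i-B'\cdot\gamma+(1-\beta)\mu
\leq\Sigma+\max\{\mu,0\}.\qedhere
$$
\end{proof}

When $\mu$ is large, we apply Theorem \ref{general} to $V$ instead of $Z$. To
do so, we represent a perturbation of $\gamma$ as a positive intersection
product, using an idea of Lehmann and Xiao \cite{LX}.

\begin{lem}\label{large}
In \ref{div}, assume that $\mu>0$. Then
$$
\bigl(K_{V'}-(K_X+\Delta)\bigr)\cdot\gamma\leq
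2^ed\sum_{j=1}^{c-1}j\Bigl(\frac{d^2}{\mu}\Bigr)^{\frac{e+1}{2j}}.
$$
\end{lem}

\begin{proof}
Let $g:Y_0\to V'$ be a resolution. We regard $\gamma$ as the linear form
$M\mapsto M\cdot g^*Z'\cdot L^{e-1}$ on $N^1(Y_0)_{\mathbb R}$. Since $\mu>0$,
this form is nonnegative on every prime divisor, and so on the pseudo-effective
cone.

For a nef divisor $H$ on any model over $Y_0$, the Hodge index and
Khovanskii--Teissier inequalities give
$$
(H\cdot g^*Z'\cdot L^{e-1})^2\geq\mu\,(H^2\cdot L^{e-1})
\geq\mu\,(H^{e+1})^{2/(e+1)},
$$
where we used $L^{e+1}\cdot V\geq1$. By Fujita approximation, every big class
$M$ on $Y_0$ therefore satisfies
\begin{equation}\label{volbound}
M\cdot\gamma\geq\sqrt\mu\,\vol(M)^{1/(e+1)} .
\end{equation}

Fix an ample divisor $A$ on $Y_0$ and $s>0$. Put $\gamma_s=\gamma+sA^e$ and
$d_s=L\cdot\gamma_s$. The set of pseudo-effective classes $M$ with
$M\cdot\gamma_s=1$ is compact. Let $M$ maximize the volume on this set, and put
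$v=\vol(M)>0$. By \eqref{volbound}, $v\leq\mu^{-(e+1)/2}$.

The volume is differentiable on the big cone, with differential
$(e+1)\langle M^e\rangle$ at $M$ \cite[Theorem A]{BFJ}. Lagrange multipliers
and homogeneity give $\langle M^e\rangle=v\gamma_s$. By the construction of
positive products \cite[Sections 2 and 3]{BFJ}, there are nef and big classes
$H_r$ on smooth models $Y_r\to Y_0$ such that $H_r^{e+1}\to v$ and the
push-forward of $H_r^e$ tends to $v\gamma_s$.

The pair $(X,\Delta)$ is klt at the generic point of $V$. Apply Theorem
\ref{general} to $V\subset X$ with $H=H_r$, with $D$ the pull-back of $K_{V'}$,
and with $\theta_j=2^{-j}$. As $r\to\infty$, we have $\ell\to vd_s$ and
$\delta\to vd_s^{e+1}$. After dividing by $v$, we get
$$
\bigl(K_{V'}-(K_X+\Delta)\bigr)\cdot\gamma_s\leq
2^ed_s\sum_{j=1}^{c-1}j\,(vd_s^{e+1})^{1/j}.
$$
Use the bound on $v$ and let $s\to0$.
\end{proof}

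\begin{proof}[Proof of Theorem \ref{main}]
We first reduce to the case where $(X,\Delta)$ is klt at $\eta$. Otherwise, let
$W$ be the minimal lc center containing $Z$. It is normal at $\eta$, and every
lc center containing $Z$ contains $W$ \cite[Theorem 9.1]{F}. By
\cite[Theorem 1.2]{FH}, the pull-back of $K_X+\Delta$ to a suitable resolution
$W'$ of $W^\nu$ has the form $K_{W'}+B'+M'$. Here $M'$ is a nef $\Q$-divisor,
the push-forward of $B'$ to $W^\nu$ is effective, and $(W',B')$ is sub-klt over
a neighborhood of $\eta$.

As at the end of Step 2 in the proof of Lemma \ref{sub}, for every rational
$\eps>0$ we obtain a pair $(W^\nu,\Delta_W)$ that is klt at $\eta$ and
satisfies
$$
K_{W^\nu}+\Delta_W\sim_\Q(K_X+\Delta+\eps L)|_{W^\nu}.
$$
The asserted bound is nondecreasing in $c$, so it suffices to prove it for
these pairs and let $\eps\to0$.

Now let $(X,\Delta)$ be klt at $\eta$. The case $c=0$ is trivial, so let
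$c\geq1$. For $j\geq2$ and $x=2^{e-1+j}$, the inequality of arithmetic and
geometric means gives
$$
j\,d^{1/j}\leq\frac dx+(j-1)x^{1/(j-1)}\leq\frac dx+(j-1)2^{e+1}.
$$
Summing over $j$, we get
$$
2^{e-1}\sum_{j=2}^cj\,d^{1+1/j}\leq\frac{d^2}2+4^e\binom c2d .
$$
For any $\eps>0$, we may thus apply Lemma \ref{dich} with $\theta_j=2^{-j}$ and
$\Sigma=\frac{d^2}2+4^e\binom c2d+\eps$. If the first alternative holds, or if
the second holds with $\mu\leq d^2/2$, then
$$
\ex(Z)\leq d^2+4^e\binom c2d+\eps .
$$
If the second holds with $\mu>d^2/2$, then \eqref{adj} and Lemma \ref{large}
give
$$
\ex(Z)\leq\mu+2^e\,2^{(e+1)/2}\binom c2d\leq d^2+4^e\binom c2d .
$$
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Subvarieties of codimension two}\label{sec6}

\begin{proof}[Proof of Theorem \ref{two}]
We have $2d^{3/2}<d^2+2$ for every positive integer $d$. Apply Lemma \ref{dich}
with $\theta_2=1$ and $2d^{3/2}<\Sigma<d^2+2$.

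The number $\ex(Z)$ is an integer. So is $\mu$: the terminal variety $V'$ is
smooth in codimension two, and hence $Z'|_{Z'}$ defines an integral Weil
divisor class on the normalization of $Z'$. If the first alternative holds, or
if the second holds with $\mu\leq d-1$, then $\ex(Z)<d^2+d+1$ and we are done.

We may therefore assume that $d\leq\mu\leq d^2$. Here $V$ is a divisor on $X$.
Put $s=V\cdot L^{e-1}\cdot Z$. By adjunction and the negativity lemma,
$(K_X+V)|_{V'}-K_{V'}$ is represented by an effective divisor that does not
contain $Z'$. Thus \eqref{adj} gives $\ex(Z)\leq s+\mu$.

We claim that $s\mu\leq d^3$. We may assume that $s>0$. Let $aL$ be very ample,
put $q=a^{e-1}$, and let $X_3\subset X$ be the smooth threefold cut out by
$e-1$ general members of $|aL|$. By Bertini's theorem, the preimage
$S\subset V'$ of $X_3$ is a smooth surface that maps birationally onto the
integral surface $V\cap X_3$, and $C=Z'\cap S$ is an integral curve. On $S$ we
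have
$$
L\cdot C=qd,\qquad V\cdot C=qs,\qquad C^2=q\mu .
$$
Filter the sections of $kL$ on $X_3$ first by their order along $V\cap X_3$,
and then by their order along $C$ on $S$. This gives
$$
h^0(X_3,kL)\leq\sum_{i,j\geq0}\max\{0,\ q(kd-is-j\mu)+1\}.
$$
Comparing the coefficients of $k^3$, we obtain $L^{e+2}\leq d^3/(s\mu)$. The
claim follows since $L^{e+2}\geq1$.

Consequently $\ex(Z)\leq\mu+d^3/\mu$. The right-hand side is convex in $\mu$
and equals $d^2+d$ at both ends of the interval $[d,d^2]$.
\end{proof}

\section{Birational boundedness of subvarieties}\label{sec7}

In the following application, the ambient pairs need not belong to a bounded
family. We impose no bound on their degrees, their Cartier indices, or the
coefficients of their boundaries.

\begin{cor}
Fix positive integers $n$, $d_0$, and $k_0$. Consider all subvarieties $Z$ as
in Theorem \ref{main}, for all $(X,\Delta)$ and $L$, such that
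$$
\dim X=n,\qquad L^e\cdot Z\leq d_0,\qquad
(K_X+\Delta)\cdot L^{e-1}\cdot Z\leq k_0 .
$$
These varieties $Z$ form a birationally bounded family.
\end{cor}

\begin{proof}
Let $Y\to Z$ be a resolution and put $m=\binom{e+2}2$. Since $L$ is a nef and
big Cartier divisor on $Y$, the system $|K_Y+mL|$ defines a birational map
(\cite{AS}, \cite[Theorem 5.9]{Ko}). After blowing up $Y$, its moving part
$|M|$ is free. By the Khovanskii--Teissier inequality,
$$
M^e\leq\frac{(M\cdot L^{e-1})^e}{d^{e-1}}
\leq\bigl(K_{Z^\nu}\cdot L^{e-1}+md\bigr)^e .
$$
Theorem \ref{main} bounds the right-hand side in terms of $n$, $d_0$, and
$k_0$. Hence $Z$ is birational to a projective variety of bounded dimension and
degree.
\end{proof}

\end{document}
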